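\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{theoremIntro}{Theorem}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bH}{{\boldsymbol{H}}}
\newcommand{\bZ}{{\boldsymbol{Z}}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\II}{\mathrm{I\!I}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\ub}{\underline{u}}
\newcommand{\qb}{\underline{q}}
\newcommand{\ta}{\tilde{a}}
\newcommand{\eps}{\varepsilon}
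\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Non-Spectral Hessian Equations and Convexity at Infinity]{Non-Spectral Elliptic Hessian Equations:\\ A Sharp Convexity Condition at Infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve concave elliptic Hessian equations on closed manifolds without assuming exact or approximate symmetry in the eigenvalues of the Hessian. Delloque's almost spectral assumption is replaced by a weaker one: a lower bound, with a constant $\theta$, on the second fundamental form of the equation at infinity. For $\theta = 1$, we prove $\cC^2$ estimates and a necessary and sufficient condition for existence. For every $\theta < 1$, both results are false. As an application, we solve an open set of non-spectral polynomial complex Hessian equations, with no sign condition on their lower order coefficients.
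\end{abstract}

\maketitle

\section{Introduction}

\paragraph{\textbf{Motivations.}} A Hessian equation is \textit{spectral} when it is a symmetric function of the eigenvalues of the Hessian. The theory of concave elliptic spectral equations starts with Caffarelli, Nirenberg and Spruck \cite{CNS}. On closed manifolds, Guan \cite{Guan} and Sz\'ekelyhidi \cite{Sz} derived \textit{a priori} estimates from a sub-solution, and Guo and Song \cite{GS1} obtained a necessary and sufficient condition for existence. The symmetry provides the positive third order terms on which the $\cC^2$ estimate rests.

Many natural equations lack this symmetry. An important example, on a compact complex manifold of dimension $m$, is
\begin{equation}\label{EQ:poly}
    \sum_{k=0}^m \gamma_{m-k}\wedge\frac{\chi_u^k}{k!} = 0, \qquad \chi_u = \chi + i\partial\bar\partial u,
\end{equation}
where $\chi$ is a real $(1,1)$-form and $\gamma_j$ is a real $(j,j)$-form. The spectral case is treated in \cite{Lin}\cite{FLZZ}\cite{FM2}. Outside of it, Fang and Ma \cite{FM1} solved \eqref{EQ:poly} under sign conditions on the $\gamma_j$. In \cite{FM2}, they list the other non-spectral equations as open and point to the lack of a second order estimate.

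On Riemannian manifolds, Delloque \cite{Del} proved estimates and existence theorems for \textit{almost spectral} equations, which are locally the sum of a spectral function and a controlled error. This class contains neither general linear equations nor the $J$-equation (see Sub-section \ref{SEC:almost}), and \cite{Del} does not decide whether an assumption of this kind is needed. We give a weaker assumption, which also applies to complex equations, and we show that its constant is optimal.

\paragraph{\textbf{Convexity at infinity.}} Let $(X,g)$ be a closed connected Riemannian manifold of dimension $n$. We fix a torsion-free connection $\nabla$ and write $\nabla^2u = \nabla du$. In \cite{Del}, $\nabla$ is the Levi-Civita connection. Other connections are useful on non-K\"ahler complex manifolds. We use $g$ to view symmetric bilinear forms as endomorphisms, so that $\Id = g$, but we always differentiate them as bilinear forms.

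As in \cite{Del}, an equation is a \textit{family of smooth elliptic convex hypersurfaces} $\bH \subset S^2T^*X$. This is a smooth hypersurface, transverse to the fibres, such that each fibre $H_x$ is closed, connected and non-empty, with positive definite normal vector and non-negative second fundamental form. By \cite[Propositions 2.4, 2.5 and 2.14]{Del}, $\bH$ is the zero locus of a unique smooth function $F$ with
$$
F(x,A + t\Id) = F(x,A) + t.
$$
Moreover, $F$ is concave in $A$, and $a = \nabla_AF$ is positive definite of trace $1$. We write $F[u] = F(x,\nabla^2u)$ and we study the equation
\begin{equation}\label{EQ:main}
    F[u] = h,
\end{equation}
where $h$ is a given smooth function. For $h = 0$, it reads $\nabla^2u(x) \in H_x$.

Let $(x,A) \in \bH$ and let $\lambda_1$ be the largest eigenvalue of $A$. For vectors $v,w$ and endomorphisms $S,T$, we set
$$
\scal{v}{w}_a = \scal{av}{w}, \qquad \scal{S}{T}_a = \tr(SaT^*), \qquad \cE = |A|_a^2 = \tr(aA^2).
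$$
Given $\xi \in T_xX$ and $\hat A \in S^2T_x^*X$, let $x_t$ be the geodesic with initial velocity $\xi$ and let $A_t$ be the parallel transport of $A + t\hat A$ to $x_t$. At $t = 0$, we write
$$
\frac{d}{dt}F(x_t,A_t) = \nabla_xF(\xi) + \scal{a}{\hat A}, \qquad \II(\xi,\hat A) = -\frac{d^2}{dt^2}F(x_t,A_t).
$$
The pair $(\xi,\hat A)$ is tangent to $\bH$ when the first quantity vanishes. Then $\II$ plays the role of the second fundamental form of $\bH$. Finally, for an endomorphism $\Omega$, let
$$
\cK(\Omega) = 4\scal{\hat A}{\Omega}_a - 2\scal{(\lambda_1\Id - A)\Omega}{\Omega}_a.
$$

\begin{definition}\label{DEF:convex}
Let $\theta > 0$. We say that $\bH$ is \textit{$\theta$-convex at infinity} if there are a constant $M \geq 1$ and, for each $\eps \in (0,1)$, a constant $\eta(\eps) \in (0,1)$ with the following properties.
\begin{enumerate}
    \item $|\nabla_xF| \leq M(1 + \sqrt{\cE})$ at all $(x,A) \in \bH$ with $|A| \geq M$.
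    \item Let $(x,A) \in \bH$ with $\lambda_1 \geq 1/\eta(\eps)$ and let $\xi$ be a unit eigenvector for $\lambda_1$. Let $(\xi,\hat A)$ be tangent to $\bH$ and assume that $z = \hat A\xi$ satisfies $|z|^2 \leq \eta(\eps)\lambda_1^3$. Then there is a linear map $\Omega : T_xX \to \xi^\perp$ such that $|\Omega|_a \leq M(1 + |z|_a/\lambda_1)$ and
    \begin{equation}\label{EQ:convex}
        \II(\xi,\hat A) + \cK(\Omega) \geq (\theta - \eps)\frac{|z|_a^2}{\lambda_1} - M\left(\lambda_1 + \cE + |\hat A|_a\right).
    \end{equation}
\end{enumerate}
\end{definition}

The basic case is $\Omega = 0$. We need $\Omega \neq 0$ only for complex equations. When $\cE \geq \eta\lambda_1^2$, the term in $z$ is absorbed by $\cE$. Thus $\theta$ only concerns the ends of $\bH$ along which the ellipticity degenerates.

A smooth function $\ub$ is a \textit{$\cC$-sub-solution} of \eqref{EQ:main} if there are $\delta,R > 0$ such that, for all $x \in X$,
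\begin{equation}\label{EQ:sub}
    P \geq 0 \textrm{ and } |P| \geq R \quad \Longrightarrow \quad F(x,\nabla^2\ub(x) + P) \geq h(x) + \delta.
\end{equation}
This is the usual notion, by Lemma \ref{LEM:sub}.

\paragraph{\textbf{Main results.}} Fix a smooth positive definite section $a_0$ and a constant $m_0$ such that $\scal{a_0}{A} \geq -m_0$ on $\bH$. By concavity, $a_0 = \nabla_AF(x,0)$ is a possible choice.

\begin{theoremIntro}\label{THEI:estimate}
Assume that $\bH$ is $1$-convex at infinity and that \eqref{EQ:sub} holds. Then every smooth solution of \eqref{EQ:main} with $\max_X u = 0$ satisfies $\|u\|_{\cC^2} \leq C$. The constant depends only on $X$, $g$, $\nabla$, $a_0$, $m_0$, $M$, $\eta$, $\delta$, $R$, $\|\ub\|_{\cC^3}$ and $\|h\|_{\cC^2}$.
\end{theoremIntro}

\begin{theoremIntro}\label{THEI:existence}
Assume that $\bH$ is $1$-convex at infinity. Then \eqref{EQ:main} has a smooth solution if and only if both of the following hold.
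\begin{itemize}
    \item[(a)] There is a $\cC$-sub-solution.
    \item[(b)] No smooth $v$ has $F[v] > h$ everywhere, and no smooth $v$ has $F[v] < h$ everywhere.
\end{itemize}
The solution is unique up to a constant.
\end{theoremIntro}

Almost spectral families are $1$-convex at infinity (Proposition \ref{PRO:almost}). Theorem \ref{THEI:estimate} therefore extends \cite[Theorem 1]{Del}, and Theorem \ref{THEI:existence} implies \cite[Theorems 2 and 3]{Del}, as we check in Section \ref{SEC:existence}. The constant $1$ cannot be lowered.

\begin{theoremIntro}\label{THEI:sharp}
For every $\theta \in (0,1)$, there is a family of smooth elliptic convex hypersurfaces on the flat $2$-torus which is $\theta$-convex at infinity and satisfies (a) and (b) with $h = 0$, but for which $F[u] = 0$ has no smooth solution.
\end{theoremIntro}

In particular, concavity, ellipticity and a $\cC$-sub-solution do not suffice for the $\cC^2$ estimate.

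The last theorem concerns \eqref{EQ:poly}. We call this equation \textit{non-degenerate at infinity} when, in the variable $(\chi_u + \kappa\omega)^{-1}$ for some constant $\kappa$ and Hermitian metric $\omega$, its first branch is strictly elliptic and uniformly convex up to the boundary of the positive cone (see Definition \ref{DEF:nondeg}). This condition involves no derivative of the $\gamma_j$ and is open for the $\cC^0$ topology on them. It holds for the $J$-equation and for the supercritical deformed Hermitian Yang--Mills equation.

\begin{theoremIntro}\label{THEI:complex}
Let $(X,\omega)$ be a compact connected Hermitian manifold and assume that \eqref{EQ:poly} is non-degenerate at infinity. Then its first branch is $1$-convex at infinity, so Theorems \ref{THEI:estimate} and \ref{THEI:existence} apply to it.

Assume moreover that $\omega$, $\chi$ and the $\gamma_j$ are closed and that $\int_X \sum_k \gamma_{m-k}\wedge\chi^k/k! = 0$. Then \eqref{EQ:poly} has a smooth solution on this branch if and only if it has a $\cC$-sub-solution.
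\end{theoremIntro}

This answers the question of \cite{FM2} only in part. Equations that degenerate at infinity, such as the Monge--Amp\`ere equation for $m \geq 3$, are not covered by Theorem \ref{THEI:complex}, which therefore does not contain the theorems of \cite{Lin}\cite{FM1}\cite{FM2}.

\paragraph{\textbf{Origin of the methods.}} The $\cC^0$ estimate is that of \cite{Blocki}\cite{Sz}\cite{Del}. The auxiliary function for the $\cC^2$ estimate is a variant of those of \cite{CW}\cite{HMW}, and the map $\Omega$ is in the spirit of Krylov's quasi-derivatives \cite{Krylov}. Treating complex equations through the largest eigenvalue of the real Hessian is an idea of Chu, Tosatti and Weinkove \cite{CTW}.

The gradient estimate of \cite{Del} is not available under our assumption. As Chu and Liu \cite{CL} did for complex $k$-Hessian equations, we deduce one from a modulus of continuity and a Hessian bound that is quadratic in the gradient. We obtain the modulus by the doubling of variables of Ishii and Lions \cite{IL}, together with a convex combination with the sub-solution, as in the stability estimates discussed in \cite{GS2}. Theorem \ref{THEI:sharp} exploits the loss of regularity known for degenerate linear equations \cite{KN}.

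\section{Convex geometry}

\subsection{The function $F$ and sub-solutions}

Since $\tr a = 1$, we have
\begin{equation}\label{EQ:norms}
    |T|_a \leq |T|, \qquad |ST|_a \leq |S||T|_a, \qquad |T^*v|_a \leq |T|_a|v|, \qquad \lambda_1^2|\xi|_a^2 \leq \cE,
\end{equation}
where $\xi$ is a unit eigenvector for $\lambda_1$. The inequality $\scal{a_0}{A} \geq -m_0$ gives
\begin{equation}\label{EQ:lambda1}
    |A| \leq C(1 + \max\{\lambda_1,0\}) \quad \textrm{on } \bH.
\end{equation}

Suppose that $G$ is constant on $\bH$ and that $\ta = \nabla_AG$ is positive definite there. Near $\bH$, the function $G$ minus this constant is the product of $F$ with a function that equals $\tr\ta$ on $\bH$. Hence $a$, $\nabla_xF$ and the restriction of $\II$ to tangent vectors can be computed with $G$ in place of $F$, after dividing by $\tr\ta$.

\begin{lemma}\label{LEM:sub}
For a smooth function $\ub$, the following are equivalent.
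\begin{enumerate}
    \item For all $x$, the set of $P > 0$ with $F(x,\nabla^2\ub + P) = h(x)$ is bounded.
    \item For all $x$ and all non-zero $P \geq 0$, we have $F(x,\nabla^2\ub + tP) > h(x)$ for large $t$.
    \item There are $\delta,R > 0$ such that \eqref{EQ:sub} holds.
\end{enumerate}
\end{lemma}
\begin{proof}
The function $f(t) = F(x,\nabla^2\ub + tP)$ is strictly increasing. If (2) fails, then $f < h(x)$ and the forms $tP + (h(x) - f(t))\Id$ contradict (1). Point (2) implies (3) because $f$ is increasing and the set of $(x,P)$ with $P \geq 0$ and $|P| = 1$ is compact. Clearly (3) implies (1).
\end{proof}

\subsection{Almost spectral families}\label{SEC:almost}

Here $\nabla$ is the Levi-Civita connection. Almost spectrality enters the estimates of \cite{Del} only through \cite[Lemma 2.16]{Del}. Three of the four conclusions of that lemma are as follows. There is a constant $M'$ such that, if $(x,A) \in \bH$, $|A| \geq M'$ and $A$ is diagonal in an orthonormal basis $(e_i)$ with eigenvalues $\lambda_1 \geq \dots \geq \lambda_n$ and $\lambda_1 > \lambda_n$, then
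\begin{equation}\label{EQ:almost}
    a^{nn} \geq \frac{1}{M'}, \qquad |\nabla_xF| \leq M', \qquad \II(e_1,\hat A) \geq -M'|A| + \frac{|z|_a^2 - M'a^{11}|z|^2}{\lambda_1 - \lambda_n},
\end{equation}
for all tangent $(e_1,\hat A)$, where $z = \hat Ae_1$.

\begin{proposition}\label{PRO:almost}
A family that satisfies \eqref{EQ:almost} is $1$-convex at infinity.
\end{proposition}
\begin{proof}
On $\bH$, we have $0 \geq F(x,0) + \lambda_n$, so $\lambda_n \leq C$. By \eqref{EQ:lambda1}, $\lambda_1 - \lambda_n \geq \lambda_1/2 > 0$ when $|A|$ is large. Point (1) of Definition \ref{DEF:convex} follows. For point (2), take $\Omega = 0$ and $\eta \leq \eps^2/M'$. By \eqref{EQ:norms},
$$
\frac{a^{11}|z|^2}{\lambda_1 - \lambda_n} \leq \frac{2\cE|z|^2}{\lambda_1^3} \leq 2\cE.
$$
If $\lambda_n \geq -\eps\lambda_1$, then $(\lambda_1 - \lambda_n)^{-1} \geq (1 - \eps)/\lambda_1$. Otherwise, $\cE \geq a^{nn}\lambda_n^2 \geq \eta\lambda_1^2 \geq |z|_a^2/\lambda_1$. In both cases \eqref{EQ:convex} holds with $\theta = 1$.
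\end{proof}

The converse is false. A linear equation $\scal{a(x)}{A} = f(x)$ with $\tr a = 1$ has $\cE \geq c|A|^2$ and $\II \geq -C(1 + |A| + |\hat A|_a)$, so it is $1$-convex at infinity. But it violates the second inequality of \eqref{EQ:almost} unless $a$ is parallel.

The $J$-equation with $m \geq 2$ is $1$-convex at infinity by Theorem \ref{THEI:complex}, and it violates the first inequality. Indeed, take $A \in H_x$ with $A\xi = 2t\xi$ and $AJ\xi = -tJ\xi$, and bounded on the orthogonal complement of $\xi$ and $J\xi$. Then $|J\xi|_a \to 0$ as $t \to +\infty$.

\section{\textit{A priori} estimates}

In this section, $u$ is a smooth solution of \eqref{EQ:main} and the assumptions of Theorem \ref{THEI:estimate} hold. The constants depend only on the data listed there. We set
$$
v = u - \ub - \max_X(u - \ub), \qquad \tilde F(x,S) = F(x,S + \nabla^2\ub(x)) - h(x).
$$
Thus $\tilde F(x,\nabla^2v) = 0$, and $\tilde F(x,P) \geq \delta$ if $P \geq 0$ and $|P| \geq R$.

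\subsection{$\cC^0$ estimates}

\begin{proposition}\label{PRO:C0}
We have $-C_0 \leq v \leq 0$ for a constant $C_0$.
\end{proposition}
\begin{proof}
The function $-v$ is non-negative, vanishes somewhere and satisfies $\scal{a_0}{\nabla^2(-v)} \leq C$. We use the weak Harnack inequality \cite[Theorem 9.22]{GT}: for some $p > 0$, the $L^p$ norm of such a function on a small ball is at most $C$ times one plus its infimum on the ball. A chain of overlapping balls gives $\int_X |v|^p \leq C$.

Take coordinates on the unit ball, centred at a minimum of $v$, and let $w = v + \eps|x|^2$. For each vector $y$ with $|y| < \eps/2$, the function $w - \scal{y}{x}$ has an interior minimum. Let $\mathcal{P}$ be the set of these minima. Then $Dw(\mathcal{P})$ contains the ball of radius $\eps/2$. On $\mathcal{P}$, we have $D^2w \geq 0$, $|Dv| \leq 3\eps$ and $v \leq v(0) + \eps$.

For a small fixed $\eps$, it follows that $P = \nabla^2v + \frac{\delta}{2}\Id \geq 0$ on $\mathcal{P}$. Since $\tilde F(x,P) = \delta/2$, we get $|P| < R$, hence $\det D^2w \leq C$ on $\mathcal{P}$. By the area formula, the measure of $\mathcal{P}$ is bounded from below. The $L^p$ bound then controls $v(0)$.
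\end{proof}

\subsection{A modulus of continuity}

Here we use only point (1) of Definition \ref{DEF:convex}. Let $d$ be the Riemannian distance.

\begin{proposition}\label{PRO:modulus}
For every $\eps \in (0,1)$, there are $\alpha,\mu > 0$, depending only on $\eps$ and the data, such that $|v(x) - v(y)| \leq C_0\eps + \mu\,d(x,y)^\alpha$ for all $x,y \in X$.
\end{proposition}
\begin{proof}
Let $\alpha \leq 1/4$ and $\Psi = \mu d^\alpha$. Consider
$$
\Phi(x,y) = v(x) - (1 + \eps)v(y) - \Psi(x,y).
$$
On the diagonal, $0 \leq \Phi \leq C_0\eps$. Since $v \leq 0$, it is enough to show that the maximum of $\Phi$ lies on the diagonal when $\alpha$ is small and then $\mu$ is large. Suppose that it is reached at $(x,y)$ with $x \neq y$. Then $\Psi(x,y) \leq 2C_0$, so $d(x,y)$ is small for large $\mu$. In this proof, $C$ does not depend on $\eps$, $\alpha$ or $\mu$.

\medskip
\noindent\textbf{Step 1:} The second derivative test.

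Take uniformly controlled coordinates in which $g(y)$ is Euclidean, and use the Euclidean scalar product for matrices. Let
$$
s = x - y, \qquad e = s/|s|, \qquad \tau = \alpha\Psi(x,y) \leq 2C_0\alpha, \qquad \Lambda = \tau/|s|^2 \geq \alpha\mu/C.
$$
Near the diagonal, $d^2 = \mathsf{G}(x,y)(s,s)$ with $\mathsf{G}$ smooth and $\mathsf{G}(y,y) = g(y)$. Let $(p,q)$ be a tangent vector at $(x,y)$ and let $r = p - q$. For the product connection,
\begin{align*}
    (\nabla\ln d)(p,q) & = \frac{\scal{r}{e}}{|s|} + O(|r| + |q|),\\
    (\nabla^2\ln d)((p,q),(p,q)) & = \frac{|r|^2 - 2\scal{r}{e}^2}{|s|^2} + O\left(\frac{|r|^2 + |r||q|}{|s|} + |q|^2\right).
\end{align*}
The Christoffel symbols contribute only to the error, since $\Gamma_x(p,p) - \Gamma_y(q,q) = O(|r|^2 + |r||q| + |s||q|^2)$. Moreover, $\nabla^2\Psi = \tau(\nabla^2\ln d + \alpha(\nabla\ln d)^2)$.

Let $S = \nabla^2v(x)$ and $D = (1 + \eps)\nabla^2v(y) + C\tau\Id$, with $C$ large enough. The inequality $\nabla^2\Phi \leq 0$ gives, for all $p$ and $q$,
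\begin{equation}\label{EQ:doubling}
    S(p,p) - D(q,q) \leq \Lambda\left(\tfrac54|p - q|^2 - \tfrac32\scal{p - q}{e}^2\right).
\end{equation}
With $q = 0$, we find $S \leq \frac54\Lambda$ and $S(e,e) \leq -\Lambda/4$. For $t \in [0,1]$, define
$$
S_t = S\left(1 - \frac{tS}{2\Lambda}\right)^{-1}, \qquad \textrm{so that} \quad \frac{dS_t}{dt} = \frac{S_t^2}{2\Lambda}.
$$
Each $S_t$ has an eigenvalue at most $-2\Lambda/9$. Given $q$, choose $p = q + S_1q/(2\Lambda)$. Then $S(p,p) - 2\Lambda|p - q|^2 = S_1(q,q)$, and \eqref{EQ:doubling} yields
\begin{equation}\label{EQ:P}
    P := D - S_1 \geq \frac{3}{16\Lambda}S_1^2, \qquad \textrm{hence} \quad P \geq 0 \textrm{ and } |P| \geq \Lambda/C.
\end{equation}

\noindent\textbf{Step 2:} Moving the equation from $x$ to $y$.

Let $x_t = x - ts$ and $f(t) = \tilde F(x_t,S_t)$, so that $f(0) = 0$. Consider a time at which $|f(t)| \leq 1$. The form $S_t + \nabla^2\ub - (h + f(t))\Id$ belongs to $H_{x_t}$. It differs from $S_t$ by a bounded form, so its norm exceeds $M$ when $\mu$ is large.

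The coordinate derivative $\partial_x\tilde F$ differs from $\nabla_xF$ at this point of $\bH$ by bounded terms and by terms $\scal{a}{S_t\Gamma} = O(|S_t|_a)$. Point (1) of Definition \ref{DEF:convex} thus gives $|\partial_x\tilde F| \leq C(1 + |S_t|_a)$, and
$$
f'(t) \geq \frac{|S_t|_a^2}{C\Lambda} - C|s|(1 + |S_t|_a) \geq -C(|s| + \Lambda|s|^2) = -C(|s| + \tau).
$$
As $|s|$ and $\tau$ are small, we deduce that $\tilde F(y,S_1) \geq -C(|s| + \tau)$.

\medskip
\noindent\textbf{Step 3:} Conclusion.

By the definitions of $D$ and $P$,
$$
\nabla^2v(y) + \frac{C\tau}{1 + \eps}\Id = \frac{1}{1 + \eps}S_1 + \frac{\eps}{1 + \eps}\cdot\frac{P}{\eps}.
$$
For large $\mu$, \eqref{EQ:P} gives $\tilde F(y,P/\eps) \geq \delta$. By concavity,
$$
C\tau \geq \tilde F(y,S_1) + \eps\delta \geq \eps\delta - C(|s| + \tau).
$$
This is impossible if $\alpha$ is a small multiple of $\eps\delta$ and $\mu$ is large.
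\end{proof}

\subsection{$\cC^2$ estimates}

Let $K = 1 + \max_X|du|^2$.

\begin{proposition}\label{PRO:C2}
We have $\max_X|\nabla^2u| \leq CK$.
\end{proposition}
\begin{proof}
Let $A = \nabla^2u - h\Id$, which is a section of $\bH$, and let $L = \scal{a}{\nabla^2\,\cdot\,}$. By \eqref{EQ:lambda1}, it is enough to bound $\lambda_1/K$ from above.

\medskip
\noindent\textbf{Step 1:} The auxiliary function.

Let $N_1,N_2 \geq 1$ be constants to be chosen in this order, and set
$$
Q = \lambda_1 + N_1|du|^2, \qquad \varphi = e^{-N_2v}, \qquad \eps = \tfrac14e^{-N_2C_0}.
$$
Thus $\varphi \geq 1$ and $\eps\varphi \leq 1/4$. Let $x_0$ be a maximum of $Qe^\varphi$. It suffices to bound $\lambda_1(x_0)/K$. We therefore assume that this ratio is as large as we need in terms of $N_1$, $N_2$ and the data, and we look for a contradiction. In particular, $\lambda_1 \leq Q \leq 2\lambda_1$ at $x_0$. From now on we compute at $x_0$, and the constants in $C$ and $O(\cdot)$ do not depend on $N_1$ or $N_2$.

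Let $\xi$ be a unit eigenvector for $\lambda_1$, and set $\hat A = \nabla_\xi A$ and $z = \hat A\xi$. Differentiating $F(x,A(x)) = 0$ shows that $(\xi,\hat A)$ is tangent to $\bH$ and that
\begin{equation}\label{EQ:diff}
    \scal{a}{\nabla_kA} = -(\nabla_xF)_k, \qquad \scal{a}{\nabla^2_{\xi\xi}A} = \II(\xi,\hat A).
\end{equation}
Since $\nabla$ is torsion-free, the commutation formulas give
\begin{equation}\label{EQ:comm}
    \nabla_kA_{ij} - \nabla_iA_{kj} = O(\sqrt K), \qquad \nabla^2_{kl}A_{ij} - \nabla^2_{ij}A_{kl} = O(\lambda_1).
\end{equation}

\noindent\textbf{Step 2:} A smooth substitute for $\lambda_1$.

Let $\Omega : T_{x_0}X \to \xi^\perp$ be linear, and let $\zeta$ be a vector field with $\zeta = \xi$ and $\nabla\zeta = \Omega$ at $x_0$. The function $\ell = A(\zeta,\zeta)/g(\zeta,\zeta)$ is at most $\lambda_1$, with equality at $x_0$. We may therefore replace $\lambda_1$ by $\ell$ in $Q$.

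Let $T = A - \lambda_1(x_0)g$, so that $\ell = \lambda_1(x_0) + T(\zeta,\zeta)/g(\zeta,\zeta)$. At $x_0$, we have $T\xi = 0$ and $d(g(\zeta,\zeta)) = O(1)$. Hence $p := d\ell = (\nabla T)(\xi,\xi)$ is independent of $\Omega$, and
$$
L\ell = a^{ij}\left[(\nabla^2_{ij}T)(\xi,\xi) + 4(\nabla_iT)(\xi,\Omega e_j) + 2T(\Omega e_i,\Omega e_j)\right] + O(|p|_a).
$$
By \eqref{EQ:comm}, $(\nabla_iT)(\xi,\cdot) = \hat Ae_i + O(\lambda_1)$. With \eqref{EQ:diff} and \eqref{EQ:comm}, we obtain $p = z + O(\lambda_1)$ and
\begin{equation}\label{EQ:Lell}
    L\ell \geq \II(\xi,\hat A) + \cK(\Omega) - C\left(\lambda_1 + |z|_a + \lambda_1|\Omega|_a\right).
\end{equation}
Let $q = N_1d|du|^2$ and $r = dQ = p + q$. At the maximum,
\begin{equation}\label{EQ:max}
    r = N_2\varphi Q\,dv, \qquad 0 \geq \frac{LQ}{Q} - \frac{|r|_a^2}{Q^2} - N_2\varphi Lv + N_2^2\varphi|dv|_a^2.
\end{equation}

\noindent\textbf{Step 3:} Choosing $\Omega$.

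The first equality in \eqref{EQ:max} gives $|z| \leq C(N_1 + N_2\varphi)\lambda_1\sqrt K$. As $\lambda_1/K$ is large, $|z|^2 \leq \eta(\eps)\lambda_1^3$. Definition \ref{DEF:convex} then provides a map $\Omega_0$ that satisfies \eqref{EQ:convex} with $\theta = 1$.

Let $\Pi$ be the orthogonal projection on $\xi^\perp$. We take
$$
\Omega = \Omega_0 + \frac{M}{4}\frac{\Pi\hat A}{|\Pi\hat A|_a},
$$
and omit the last term if $\Pi\hat A = 0$. By \eqref{EQ:norms} and the bound on $|\Omega_0|_a$,
$$
\cK(\Omega) \geq \cK(\Omega_0) + M|\Pi\hat A|_a - C(\lambda_1 + |z|_a).
$$
Since $|\hat A|_a \leq |\Pi\hat A|_a + |z|_a$, this absorbs the term $M|\hat A|_a$ of \eqref{EQ:convex}. Using \eqref{EQ:Lell} and $z = p + O(\lambda_1)$, we get
\begin{equation}\label{EQ:jacobi}
    L\ell \geq (1 - \eps)\frac{|p|_a^2}{\lambda_1} - C\left(\lambda_1 + \cE + |p|_a\right).
\end{equation}

\noindent\textbf{Step 4:} The gradient term.

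By \eqref{EQ:diff}, \eqref{EQ:comm} and point (1) of Definition \ref{DEF:convex},
$$
L|du|^2 \geq 2|\nabla^2u|_a^2 - C\sqrt K(\sqrt{\cE} + \sqrt K) \geq \cE - CK.
$$
By \eqref{EQ:norms}, $|q|_a^2 \leq CN_1^2K(\cE + K)$. Since $\lambda_1/K$ is large, each of $|q|_a$, $|q|_a^2/(\eps\lambda_1)$ and $N_1K$ is at most $\cE + \lambda_1$. Moreover, $|p|_a^2 \geq (1 - \eps)|r|_a^2 - |q|_a^2/\eps$ and $|p|_a \leq |r|_a + |q|_a$. Hence \eqref{EQ:jacobi} gives
$$
LQ \geq (1 - 2\eps)\frac{|r|_a^2}{Q} - C_1\left(\lambda_1 + \cE + |r|_a\right) + N_1\cE,
$$
with $C_1$ independent of $N_1$ and $N_2$. We choose $N_1 = C_1 + 1$.

\medskip
\noindent\textbf{Step 5:} Conclusion.

We insert the last inequality in \eqref{EQ:max}. Since $2\eps\varphi \leq 1/2$,
\begin{align*}
    0 & \geq \frac{\cE}{Q} - C_1 - C_1N_2\varphi|dv|_a + \frac12N_2^2\varphi|dv|_a^2 - N_2\varphi Lv\\
    & \geq \frac{\cE}{2\lambda_1} - C_2\varphi - N_2\varphi Lv,
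\end{align*}
where $C_2 = C_1 + C_1^2/2$. By concavity and \eqref{EQ:norms},
$$
\delta \leq \tilde F(x_0,R\,\xi\otimes\xi) \leq R|\xi|_a^2 - Lv \leq \frac{R\cE}{\lambda_1^2} - Lv.
$$
We choose $N_2 = (C_2 + 1)/\delta$ and obtain
$$
0 \geq \cE\left(\frac{1}{2\lambda_1} - \frac{N_2R\varphi}{\lambda_1^2}\right) + \varphi.
$$
This is a contradiction when $\lambda_1$ is large.
\end{proof}

\subsection{$\cC^1$ estimates and proof of Theorem \ref{THEI:estimate}}

By Proposition \ref{PRO:modulus}, $u$ has a modulus of continuity $\varpi$ that depends only on the data. We may assume that $K \geq 2$. From a maximum of $|du|$, follow the geodesic whose initial velocity is the unit vector in the direction of the gradient, for the time $t_0/\sqrt K$. For a small constant $t_0$, Taylor's formula and Proposition \ref{PRO:C2} give
$$
\varpi\left(2t_0/\sqrt K\right) \geq t_0/\sqrt2 - Ct_0^2 \geq t_0/2.
$$
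Since $\varpi(t) \to 0$ as $t \to 0$, this bounds $K$. Theorem \ref{THEI:estimate} follows from Propositions \ref{PRO:C0} and \ref{PRO:C2}. \qed

\medskip
Once $\nabla^2u$ is bounded, \eqref{EQ:main} is a smooth concave equation that is uniformly elliptic along $u$. The Evans--Krylov theorem \cite[Theorem 17.14]{GT} then bounds $u$ in some $\cC^{2,\alpha}$, and the Schauder estimates bound all its derivatives. These bounds depend also on $F$ and on the higher derivatives of $h$.

\section{Existence and uniqueness of solutions}\label{SEC:existence}

\subsection{Uniqueness and necessity}

At a maximum of $v - v'$, we have $F[v] \leq F[v']$. Hence
\begin{equation}\label{EQ:comparison}
    F[v] > F[v'] \textrm{ cannot hold everywhere.}
\end{equation}
If \eqref{EQ:main} has a solution, then (b) follows. So does (a), because a solution satisfies point (2) of Lemma \ref{LEM:sub}. The difference of two solutions solves a linear elliptic equation without zeroth order term, so it is constant by the strong maximum principle.

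\subsection{Proof of Theorem \ref{THEI:existence}}

Assume (a) and (b). Let $\ub$ be a $\cC$-sub-solution and let $h_0 = F[\ub] - h$. By \eqref{EQ:sub} and strict ellipticity, there are $\delta,R > 0$ such that
$$
F(x,\nabla^2\ub + P) \geq h + \max\{h_0,0\} + 2\delta \quad \textrm{if } P \geq 0 \textrm{ and } |P| \geq R.
$$
Choose a smooth function $k$ with $\max\{h_0,0\} < k \leq \max\{h_0,0\} + \delta$. For $t \in [0,1]$, consider the following equation, whose unknown is $(u,s) \in \cC^\infty(X) \times \R$:
$$
(E_t) : \quad F[u] = h + (1 - t)h_0 + sk.
$$
The pair $(\ub,0)$ solves $(E_0)$.

The linearisation is $(\hat u,\hat s) \mapsto L\hat u - \hat sk$. The operator $L : \cC^{2,\alpha} \to \cC^{0,\alpha}$ has index $0$ and its kernel consists of the constants. By the maximum principle, the positive function $k$ is not in its image. The linearisation is thus onto, and the set of $t$ for which $(E_t)$ is solvable is open.

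Let $(u,s)$ solve $(E_t)$. At a maximum of $u - \ub$, we find $sk \leq th_0 \leq tk$, so $s \leq t$. At a minimum, we find $s \geq -\max|h_0|/\min k$. The right-hand side of $(E_t)$ is therefore bounded in every $\cC^j$ and is at most $h + k$. Hence \eqref{EQ:sub} holds for $(E_t)$ with the same $\ub$, $\delta$ and $R$. By Theorem \ref{THEI:estimate} and the higher order bounds, the set of solvable $t$ is closed.

We obtain a solution of $F[u] = h + sk$. As $k > 0$, condition (b) forces $s = 0$. \qed

\subsection{Consequences}

Let $c_* = \inf_v\max_XF[v]$, the sup-slope of \cite{GS1}. By \eqref{EQ:comparison}, $c_*$ is finite and is the only constant $h$ for which (b) holds. Thus, for a constant $c$, the equation $F[u] = c$ is solvable if and only if $c = c_*$ and it has a $\cC$-sub-solution.

The assumptions of \cite[Theorem 2]{Del} are (a) and the vanishing of $\int_XF[v]$ for all $v$. The latter implies (b) with $h = 0$.

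In \cite[Theorem 3]{Del}, one has a continuous family $(F^c)_{c_0 \leq c \leq c_1}$ and a function $\ub$ that is a $\cC$-sub-solution for all its members, with $F^{c_0}[\ub] \geq 0 \geq F^{c_1}[\ub]$. Let $U_\pm$ be the set of $c$ such that $\pm F^c[v] > 0$ everywhere for some $v$. These sets are open. By \eqref{EQ:comparison}, they are disjoint, $c_1 \notin U_+$ and $c_0 \notin U_-$. By connectedness, some $c$ lies in neither, and Theorem \ref{THEI:existence} solves $F^c[u] = 0$.

\section{Proof of Theorem \ref{THEI:sharp}}

\subsection{The equation}

We work on $\R^2/(2\pi\mathbb{Z})^2$ with coordinates $(x,y)$. Let $\beta = \theta/2 < 1/2$. Choose $\nu \in (0,1/10]$ and an integer $N \geq 2$ such that $2\beta + 6\nu \leq 1 - 1/N$. Let
$$
b(x,y) = b_0(1 - \cos y) + b_1(x), \qquad b_0 = 5N + 2,
$$
where $b_1 \geq 0$ is smooth, periodic and vanishes exactly on $[-2,2] + 2\pi\mathbb{Z}$.

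For $j \geq 1$, let $l_j = 1 + 1/j$. Let $r_1 = 1$ and choose inductively $r_{j+1} \in (0,r_j]$ so small that
\begin{equation}\label{EQ:rj}
    j\left(\frac{r_j}{2r_{j+1}}\right)^\nu\cos^N\left(\frac{\pi l_{j+1}}{2l_j}\right) \geq j + 1.
\end{equation}
Let $\rho : \R \to (0,1]$ be smooth, non-increasing, equal to $1$ on $(-\infty,0]$ and integrable at $+\infty$, with
\begin{equation}\label{EQ:rho}
    \rho(t) \leq r_{j+1}^2 \quad \textrm{for all } j \geq 1 \textrm{ and } t \geq j/2.
\end{equation}
The function $\sigma(t) = t + \int_t^{\infty}\rho$ is convex and larger than $\max\{t,0\}$. It satisfies $\sigma' = 1 - \rho$, and $\sigma(t) \leq t + \sigma(0)$ for $t \geq 0$. With $t = 1 + A_{22}$, we set
$$
S = \sqrt{2\beta A_{12}^2 + \sigma(t)^2}, \qquad G = A_{11} + (1 + b)t - S, \qquad \bH^c = \{G = c\}.
$$
The function $S$ is convex, so $G$ is concave in $A$. Its gradient is
$$
\ta^{11} = 1, \qquad \ta^{12} = -\frac{\beta A_{12}}{S}, \qquad \ta^{22} = b + \left(1 - \frac{\sigma}{S}\right) + \frac{\rho\sigma}{S}.
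$$
Since $S^2 - \sigma^2 = 2\beta A_{12}^2$, we have
\begin{equation}\label{EQ:S}
    \frac{\beta A_{12}^2}{S^2} \leq 1 - \frac{\sigma}{S} \leq \frac{\beta A_{12}^2}{\sigma^2}.
\end{equation}
Hence $(\ta^{12})^2 \leq \beta\ta^{22}$ and $b < \ta^{22} \leq b + 1$. Thus $\ta$ is positive definite and uniformly comparable to $\mathrm{diag}(1,\ta^{22})$, and $1 \leq \tr\ta \leq C$. Each fibre of $\bH^c$ is a graph over the variables $(A_{12},A_{22})$, so $\bH^c$ is a family of smooth elliptic convex hypersurfaces.

\begin{lemma}\label{LEM:example}
Every $\bH^c$ is $\theta$-convex at infinity and has a $\cC$-sub-solution.
\end{lemma}
\begin{proof}
The quantity $\cE$ is comparable to $|Ae_1|^2 + \ta^{22}|Ae_2|^2$. Since $b \geq 0$ is smooth, $|db| \leq C\sqrt b \leq C\sqrt{\ta^{22}}$. This gives point (1) of Definition \ref{DEF:convex}. It also gives, for large $\lambda_1$,
\begin{equation}\label{EQ:IIexample}
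    (\tr\ta)\,\II(\xi,\hat A) \geq \frac{\theta\sigma^2}{S^3}\left(\hat A_{12} - \frac{\sigma'A_{12}}{\sigma}\hat A_{22}\right)^2 - C(\lambda_1 + |\hat A|_a),
\end{equation}
where the first term is a lower bound for the Hessian of $S$.

We prove point (2) with $\Omega = 0$. Let $\kappa = \sqrt{\cE}/\lambda_1$. If $\kappa^2 \geq \eta$, then $|z|_a^2/\lambda_1 \leq \cE$ and we are done. Assume that $\kappa^2 < \eta$. Then $|Ae_1| = O(\kappa\lambda_1)$, so $\xi_1 = O(\kappa)$ and $A_{22} = \lambda_1(1 + O(\kappa))$. It follows that $\ta^{22} = O(\kappa^2)$, that $\ta^{12} = O(\kappa)$, and that $\sigma/\lambda_1$ and $S/\lambda_1$ tend to $1$ as $\eta \to 0$.

The tangency condition gives $\hat A_{11} = O(\kappa|\hat A| + \lambda_1)$, and $z = \xi_2\hat Ae_2 + O(\kappa|\hat A|)$. Therefore $|\hat A|^2 \leq C(|z|^2 + \lambda_1^2) \leq C\eta\lambda_1^3$, that is, $\kappa^2|\hat A|^2 \leq C\eta\lambda_1\cE$. Moreover,
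$$
|z|_{\ta} \leq |\hat A_{12}| + C\kappa|\hat A| \leq \left|\hat A_{12} - \frac{\sigma'A_{12}}{\sigma}\hat A_{22}\right| + C\kappa|\hat A|.
$$
For small $\eta$, the first term on the right of \eqref{EQ:IIexample} is thus at least $(\theta - \eps)|z|_{\ta}^2/\lambda_1 - C\eta\cE/\eps$. We take $\eta \leq \eps$ and divide by $\tr\ta$ to get \eqref{EQ:convex}.

Finally, let $\ub$ be a periodic function of $x$ with $\ub'' \geq c + \sigma(0) + 1$ on $[-2,2]$. For $P \geq 0$, we have $P_{12}^2 \leq P_{11}P_{22}$. At the point $\nabla^2\ub + P$, this gives $S \leq \sigma + \beta P_{11}$, so
$$
G \geq \ub'' + (1 - \beta)P_{11} + bP_{22} - \sigma(0).
$$
Where $b > 0$, this tends to $+\infty$ with $|P|$. Where $b = 0$, it exceeds $c$. We conclude by Lemma \ref{LEM:sub}.
\end{proof}

\subsection{Non-existence}

\begin{proposition}\label{PRO:nonexistence}
There is no smooth $u$ such that $G(x,y,\nabla^2u)$ is constant.
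\end{proposition}
\begin{proof}
Suppose that there is one. The equation is invariant under $y \mapsto -y$, so $u$ is even in $y$ by uniqueness. Hence $u_y$ vanishes for $y = 0$ and for $y = \pi$. Let $q = y + u_y$, so that $A_{12} = q_x$ and $t = q_y$. Differentiating the equation in $y$ gives
\begin{equation}\label{EQ:q}
    \ta^{ij}q_{ij} + b_yq_y = 0.
\end{equation}
We prove by induction on $j$ that
\begin{equation}\label{EQ:induction}
    q \geq jy \quad \textrm{on } \mathcal{R}_j = [-l_j,l_j] \times [0,r_j].
\end{equation}
This is absurd, since it implies $q_y(0,0) \geq j$ for all $j$.

\medskip
\noindent\textbf{Step 1:} The case $j = 1$.

For $0 < y < \pi$, we have $b_y > 0$. At a local minimum of $q - y$ in this strip, we would have $q_y = 1$ and $\ta^{ij}q_{ij} \geq 0$, contradicting \eqref{EQ:q}. Hence $q \geq y$ for $0 \leq y \leq \pi$.

\medskip
\noindent\textbf{Step 2:} A barrier.

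Assume \eqref{EQ:induction} for some $j$. On $\mathcal{R}_j$, define
$$
\qb = jr_j^\nu w(x)\phi(y), \qquad w = \cos^N\left(\frac{\pi x}{2l_j}\right), \qquad \phi = y(y^2 + r_{j+1}^2)^{-\nu/2}.
$$
Then $\qb \leq q$ on $\partial\mathcal{R}_j$. In the interior, a direct computation gives
$$
1 - \nu \leq \frac{y\phi'}{\phi} \leq 1, \qquad 0 \leq -\frac{\phi''}{\phi} \leq \frac{3\nu}{y^2 + r_{j+1}^2}, \qquad \frac{w''}{w} \geq \left(1 - \frac1N\right)\frac{w'^2}{w^2} - \frac{N\pi^2}{4}.
$$
Suppose that $\qb - q$ has a positive maximum on $\mathcal{R}_j$. At this interior point, $dq = d\qb$, and \eqref{EQ:q} gives
\begin{equation}\label{EQ:touch}
    \ta^{ij}\qb_{ij} + b_y\qb_y \leq 0.
\end{equation}
Moreover, $t = \qb_y \geq (1 - \nu)\qb/y > j/2$ because $\qb > q \geq jy$. By \eqref{EQ:rho}, \eqref{EQ:S} and $S \geq \sigma \geq t$,
$$
|2\ta^{12}\qb_{xy}| \leq 2\beta\frac{w'^2}{w^2}\qb, \qquad \ta^{22} \leq b + 2y^2\frac{w'^2}{w^2} + r_{j+1}^2.
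$$
On $\mathcal{R}_j$, we also have $b \leq b_0y^2/2$ and $b_y \geq \frac45b_0y$. Consequently,
\begin{align*}
    \frac{\ta^{ij}\qb_{ij} + b_y\qb_y}{\qb} & \geq \left(1 - \frac1N - 2\beta - 6\nu\right)\frac{w'^2}{w^2} - \frac{N\pi^2}{4} - 3\nu + b_0\left(\frac45(1 - \nu) - \frac32\nu\right)\\
    & \geq \frac{b_0}{2} - \frac{N\pi^2}{4} - 3\nu > 0.
\end{align*}
This contradicts \eqref{EQ:touch}, so $q \geq \qb$ on $\mathcal{R}_j$. By \eqref{EQ:rj}, $\qb \geq (j + 1)y$ on $\mathcal{R}_{j+1}$, which completes the induction.
\end{proof}

Consider the set of $c$ such that $G(x,y,\nabla^2v) > c$ everywhere for some $v$, and the set of $c$ such that $G(x,y,\nabla^2v) < c$ everywhere for some $v$. They are open and non-empty, and they are disjoint by the maximum principle. Some $c$ therefore lies in neither, and $\bH^c$ satisfies (b). Together with Lemma \ref{LEM:example} and Proposition \ref{PRO:nonexistence}, this proves Theorem \ref{THEI:sharp}. \qed

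\begin{remark}
The proof of Theorem \ref{THEI:existence} uses convexity at infinity only through Theorem \ref{THEI:estimate}. Hence Theorem \ref{THEI:estimate} is also false for every $\theta < 1$.
\end{remark}

\section{Polynomial complex Hessian equations}

\subsection{Non-degeneracy at infinity}

Let $(X,J,\omega)$ be Hermitian of complex dimension $m \geq 2$, and let $g$ be its Riemannian metric. Patching the flat connections of holomorphic charts gives a torsion-free connection with $\nabla J = 0$. We identify real $(1,1)$-forms with real symmetric endomorphisms that commute with $J$, which we call Hermitian. Then $i\partial\bar\partial u = (\nabla^2u)^h$, where $A^h = \frac12(A + J^*AJ)$.

Let $p(x,A)$ be the left-hand side of \eqref{EQ:poly}, evaluated at $\chi + A^h$ and divided by $\omega^m/m!$. For a constant $\kappa$, let
$$
W = \chi + \kappa\omega + A^h, \qquad B = W^{-1}, \qquad G(x,B) = -p(x,A)\det\nolimits_{\mathbb{C}}B.
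$$
Since $p$ is a linear combination of complex minors of $W$, Jacobi's formula for complementary minors shows that $G$ is a polynomial in $B$. Its coefficients are smooth in $x$ and linear in the $\gamma_j$, and $G(x,0) = -\gamma_0$. Let $b$ be the Hermitian endomorphism such that $d_BG(Y) = \tr(bY)$. For $B > 0$ and Hermitian $Y,Z$, let
$$
N(Y,Z) = d_B^2G(Y,Z) + 2\tr(bYWZ).
$$
Thus $N(Y,Y)$ is the Hessian of $W \mapsto G(x,W^{-1})$ in the direction $WYW$.

\begin{definition}\label{DEF:nondeg}
Equation \eqref{EQ:poly} is \textit{non-degenerate at infinity} if $\gamma_0 > 0$ and the following hold for some $\kappa$.
\begin{enumerate}
    \item $G(x,\cdot)$ has a zero on each ray from the origin in the closed cone $\{B \geq 0\}$, and $b > 0$ on the set $\bZ$ of first zeros along these rays.
    \item There is $c > 0$ such that $N(Y,Y) \geq c|Y|^2$ whenever $(x,B) \in \bZ$, $B > 0$ and $\tr(bY) = 0$.
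\end{enumerate}
Its \textit{first branch} is then $\bH = \{(x,A) \mid W > 0 \textrm{ and } (x,W^{-1}) \in \bZ\}$.
\end{definition}

By point (1), the first zeros are transverse, so $\bZ$ is a compact radial graph that avoids $B = 0$. The fibres of $\bH$ are therefore closed and connected. The gradient of $-G$ with respect to $A$ is $\ta = BbB > 0$, and $\tr\ta$ is bounded from above and below. With point (2), we see that $\bH$ is a family of smooth elliptic convex hypersurfaces.

On $\bZ$, we have $\tr(bB) \geq 1/C$ and $N(B,Y) = O(|Y|)$. Write any Hermitian $Y$ as $Y_0 + tB$ with $\tr(bY_0) = 0$. After decreasing $c$, point (2) becomes
\begin{equation}\label{EQ:coercive}
    N(Y,Y) \geq c|Y|^2 - C\tr(bY)^2 \quad \textrm{for all Hermitian } Y.
\end{equation}

\begin{lemma}
Non-degeneracy at infinity is open for the $\cC^0$ topology on the $\gamma_j$.
\end{lemma}
\begin{proof}
Point (1) is open by transversality and compactness. Let $\Sigma(Y) = 2\tr(bYWY)$. We have $\Sigma(Y) \geq |Y|^2/C$ and $N(Y,Y) = \Sigma(Y) + O(|Y|^2)$. Hence \eqref{EQ:coercive} is equivalent to an inequality $N(Y,Y) + C\tr(bY)^2 \geq c'\Sigma(Y)$ with $c' > 0$. After a small perturbation, the point of $\bZ$ on each ray is multiplied by a factor close to $1$, and $b$ and $d_B^2G$ change little. Then $\Sigma(Y)$ changes by a factor close to $1$, and the inequality persists.
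\end{proof}

\begin{example}
For the $J$-equation, $\kappa = 0$ and $G = \tr_{\mathbb{C}}B - \gamma_0$. Then $N(Y,Y) = \Sigma(Y)$, and the equation is non-degenerate at infinity.
\end{example}

\begin{example}
The supercritical deformed Hermitian Yang--Mills equation is $\sum_j\vartheta_j = \Theta \in (0,\pi)$, where $\mu_j = \cot\vartheta_j$ are the eigenvalues of $\chi_u$, with $0 < \vartheta_1 \leq \dots \leq \vartheta_m < \pi$. Take $\kappa > |\cot\Theta|$ and $G = \mathrm{Im}(e^{-i\Theta}\det_{\mathbb{C}}(1 - \kappa B + iB))$. If $\beta_j$ are the eigenvalues of $B$, then $\vartheta_j = \arg(1 - \kappa\beta_j + i\beta_j)$. This function of $\beta_j \geq 0$ vanishes at $0$, has positive derivative and eventually exceeds $\Theta$. Point (1) follows.

For point (2), we make the convexity of \cite{Yuan} quantitative. In a complex eigenbasis, $N(Y,Y)$ is comparable to $\sum_{j,k}(\mu_j + \mu_k)|t_{jk}|^2$, where $t_{jk} = (WYW)_{jk}/\sqrt{(1 + \mu_j^2)(1 + \mu_k^2)}$. Here $|t|$ is comparable to $|Y|$ and $\sum_jt_{jj} = 0$. For $j \neq k$,
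$$
\mu_j + \mu_k \geq \cot\vartheta_j + \cot(\Theta - \vartheta_j) \geq \sin\Theta.
$$
For $j < m$, we have $\mu_j \geq \cot(\Theta/2) > 0$, which concludes if $\mu_m \geq 0$. If $\mu_m < 0$, then $|\mu_m| \leq |\cot\Theta|$ and $\sum_{j<m}\tan\vartheta_j \leq \tan(\Theta - \vartheta_m) \leq (|\mu_m| + \sin\Theta)^{-1}$. The Cauchy--Schwarz inequality gives
$$
|\mu_m|t_{mm}^2 \leq \frac{|\cot\Theta|}{|\cot\Theta| + \sin\Theta}\sum_{j<m}\mu_jt_{jj}^2,
$$
and point (2) follows again.
\end{example}

Theorem \ref{THEI:complex} thus applies to all coefficients $\gamma_j$ that are $\cC^0$-close to those of either equation. The required closeness depends neither on their derivatives nor on the sub-solution.

\subsection{Proof of Theorem \ref{THEI:complex}}

Since $\bZ$ is compact, $\nabla_xF$ is bounded on $\bH$. This gives point (1) of Definition \ref{DEF:convex}. For point (2), let $\xi$, $\hat A$ and $z$ be as in that definition, and let $w = z/\lambda_1$, so that $|w|^2 \leq \lambda_1$.

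\medskip
\noindent\textbf{Step 1:} The second fundamental form.

Let $\hat W = \hat A^h + \nabla_\xi(\chi + \kappa\omega)$ and $Y = B\hat WB$. Along the curve $(x_t,A_t)$, after parallel transport, $B_t = B - tY + t^2(YWY + O(1))$ to second order in $t$. Therefore the tangency condition gives $\tr(bY) = O(1)$, and
\begin{equation}\label{EQ:IIcomplex}
    (\tr\ta)\,\II(\xi,\hat A) = N(Y,Y) + O(1 + |Y|).
\end{equation}
Let $y = Bw/2$ and consider the Hermitian endomorphism
$$
Z = \xi y^* + y\xi^* + J(\xi y^* + y\xi^*)J^*.
$$
We have $Z = O(|w|)$ and $Wy = w/2$, so $WZ = (W\xi)y^* + (JW\xi)(Jy)^* + O(|w|)$. Let $\mu = \scal{W\xi}{\xi}$. Since $\scal{W\xi}{J\xi} = 0$, we also have $ZW\xi = \mu y + O(|w|)$. All of $b$, $W$, $Y$ and $Z$ commute with $J$, and $YW = B\hat W$. Hence
\begin{align*}
    N(Y,Z) & = 4\scal{bYW\xi}{y} + O(|w||Y|) = 2\scal{w}{\hat W\xi}_{\ta} + O(|w||Y|),\\
    N(Z,Z) & = 4\scal{bZW\xi}{y} + O(|w|^2) = \mu|w|_{\ta}^2 + O(|w|^2).
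\end{align*}
Now $N(Y,Y) = N(Y - Z,Y - Z) + 2N(Y,Z) - N(Z,Z)$. By \eqref{EQ:coercive}, the first term is at least $c|Y - Z|^2 - C(1 + |w|^2)$. Since $|Y| \leq |Y - Z| + C|w|$, it absorbs the errors that involve $|Y|$. With \eqref{EQ:IIcomplex}, we obtain
\begin{equation}\label{EQ:IIlower}
    \II(\xi,\hat A) \geq 4\scal{w}{\hat W\xi}_a - \mu|w|_a^2 - C(1 + |w|^2).
\end{equation}

\noindent\textbf{Step 2:} Choosing $\Omega$.

Let $\lambda' = \scal{AJ\xi}{J\xi}$. We have $\mu = \frac12(\lambda_1 + \lambda') + O(1)$ and $\hat W\xi = \frac12(z + J^*\hat AJ\xi) + O(1)$. As $a$ commutes with $J$, \eqref{EQ:IIlower} becomes
$$
\II(\xi,\hat A) \geq 2\scal{w}{z}_a + 2\scal{Jw}{\hat AJ\xi}_a - \frac{\lambda_1 + \lambda'}{2}|w|_a^2 - C(1 + |w|^2).
$$
Let $\Omega = -\frac12(J\xi)(Jw)^*$. It takes values in $\xi^\perp$ and satisfies $|\Omega|_a = |z|_a/(2\lambda_1)$ and
$$
\cK(\Omega) = -2\scal{Jw}{\hat AJ\xi}_a - \frac{\lambda_1 - \lambda'}{2}|w|_a^2.
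$$
Adding the two lines gives $\II(\xi,\hat A) + \cK(\Omega) \geq |z|_a^2/\lambda_1 - C\lambda_1$. Thus $\bH$ is $1$-convex at infinity.

\medskip
\noindent\textbf{Step 3:} The K\"ahler case.

Assume that the forms are closed, that the integral vanishes and that $\ub$ is a $\cC$-sub-solution. By Theorem \ref{THEI:existence}, we only have to check (b) with $h = 0$. By Stokes' theorem,
$$
I(t) = \int_Xp(x,\nabla^2v + t\Id)\,\omega^m
$$
does not depend on $v$, and $I(0) = 0$. (Shifting the class by $t[\omega]$ is also the basis of the continuity path of \cite{FM2}.)

Let $P = e\otimes e$ with $e \neq 0$. Since $P^h$ has complex rank one, $t \mapsto p(x,A + tP)$ is affine. Suppose that $F(x,A + tP) > 0$ for large $t$. By concavity and ellipticity, the line $A + \R P$ meets $H_x$ exactly once. At that point, $p = 0$ and $\nabla_Ap = \ta/\det_{\mathbb{C}}B > 0$. It follows that $\partial_Pp(x,A) > 0$ and that $p(x,A)$ has the sign of $F(x,A)$.

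If $F[v] > 0$ everywhere, this gives $I(0) > 0$, a contradiction. Applied to $A = \nabla^2\ub + t\Id$, it also gives $I'(t) > 0$ for all $t \geq 0$.

Finally, suppose that $F[v] < 0$ everywhere for some $v$. Then $c_* < 0$, so $\ub$ is a $\cC$-sub-solution of $F[u] = c_*$. By Section \ref{SEC:existence}, this equation has a solution $u$. Then $\nabla^2u + |c_*|\Id$ is a section of $\bH$, so $I(|c_*|) = 0$. This contradicts $I(0) = 0$ and $I' > 0$. Hence (b) holds. \qed

\end{document}
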